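\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}

\title{How much compactness does a continuum\\ of critical points need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nondegenerate compact manifold $M$ of critical points gives rise to at least $1+\cl(M)$ critical points after any $C^1$-small perturbation with compact gradient. We determine what remains of this theorem for strongly indefinite functionals when compactness is replaced by conditions of Palais--Smale type. Along a short path of functionals with Fredholm Hessians, the whole estimate survives if the gradients are proper. If the path only satisfies the Palais--Smale condition, a critical point is forced exactly when $\chi(M)\neq0$. If only the perturbed functional satisfies it, nothing survives. We also find the exact size of the noncompact part of the gradient up to which the Palais--Smale condition suffices.
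\end{abstract}

\section{Introduction}

Consider a $C^2$ function $\Phi_*$ on an open subset $\Omega$ of a Hilbert space $X$, and a closed connected manifold $M\subset\Omega$ such that
\begin{equation}\tag*{\bf[ND]}
\nabla\Phi_*(m)=0,\qquad \ker\hess\Phi_*(m)=T_mM\qquad\text{for all }m\in M.
\end{equation}
If $\Phi$ is close to $\Phi_*$ in the $C^1$ sense, must it have critical points near $M$, and how many?

\medbreak

In finite dimensions the answer is due to Weinstein \cite{wei}: there are at least $1+\cl(M)$, where $\cl$ denotes the cuplength. He asked for an infinite-dimensional version, with a view to extending the Conley--Zehnder theorem \cite{cz}. The functionals of Hamiltonian dynamics are \emph{strongly indefinite}, meaning that their Morse index and coindex are both infinite. They are therefore not covered by Chang's theorem \cite[p.~135]{cha}, which concerns finite index. Building on work of Szulkin \cite{szu}, Ortega and Ure\~na \cite{ou} recently proved the estimate for every index, provided that both gradients are compact perturbations of one Fredholm operator.

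\medbreak

Some assumption is needed, as an example of Reeken \cite{ree} shows. The customary one in critical point theory is the Palais--Smale condition. The strongly indefinite theory, however, asks for more: compactness of the nonlinear part \cite{br,szu,irssv}, or some kind of weak continuity \cite{ks,sch}. These assumptions make finite-dimensional approximation possible. Abbondandolo and Majer showed that the gradient flow carries little information without additional structure \cite{am1}, and they pointed out the difficulty of producing even Palais--Smale sequences without compactness \cite{am2}. Our purpose is to find out which of these assumptions belong to the methods and which belong to the problem.

\medbreak

The answer has three levels. Join $\Phi_*$ to $\Phi$ by a short path of smooth functionals with Fredholm Hessians.
\begin{itemize}
\item If the gradients are proper along the path, then $\Phi$ has $1+\cl(M)$ critical points. Thus the hypotheses under which a degree is classically defined are enough for Lusternik--Schnirelmann theory. No compactness, monotonicity or weak continuity is required of the perturbation.
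\item If the path only satisfies the Palais--Smale condition, uniformly in the parameter, then the Euler characteristic is the only obstruction to removing $M$. For instance, a critical torus can disappear. Hence Fredholm Hessians and a uniform Palais--Smale condition do not give a continuation principle for Morse homology.
\item If only $\Phi$ is known to satisfy the Palais--Smale condition, then every $M$ can disappear.
\end{itemize}

The last statement is of interest even when $M$ is a point. We perturb $\|z^+\|^2-\|z^-\|^2$ by a smooth function, bounded together with all its derivatives, so that the gradient of the sum is bounded away from zero. The saddle point theorem thus fails even in approximate form. Finally, we measure how much noncompactness this takes. For perturbations whose gradient is a compact map plus a $\kappa$-Lipschitz map, there is a sharp threshold for $\kappa$, given by the essential spectrum. The case $\kappa=0$ is the theorem of \cite{ou}.

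\medbreak

Several ideas are borrowed. Lipschitz maps without approximate fixed points go back to Lin and Sternfeld \cite{ls}, and ours follows a path in the manner of Hirsch, Papadimitriou and Vavasis \cite{hpv}. To pass from maps to gradients we use many copies of the same variables, with graded coefficients, so that one copy is almost free of feedback. This device is due to Bernasconi and Castiglioni \cite{bc}, who introduced it to study the complexity of finite-dimensional min-max problems; see also \cite{bcch}. A related failure of rigidity, without derivative bounds, is Abbondandolo's counterexample to non-squeezing \cite{abb}. On the positive side we use a saddle point reduction in the spirit of \cite{az}, and Chaperon's broken trajectories \cite{chp}.

\medbreak

Section \ref{s2} contains the statements, and Sections \ref{s3}--\ref{s4} are preparatory. The existence results are proved in Sections \ref{s5}--\ref{s6}, and the examples are built in Sections \ref{s7}--\ref{s8}. Three auxiliary facts, Propositions \ref{p1}--\ref{p3}, are proved in the Appendix.

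\section{The main results}\label{s2}

Let $X$ be a real, separable, infinite-dimensional Hilbert space, and let $L:X\to X$ be bounded, selfadjoint and Fredholm. In terms of its essential spectrum $\sigma_e(L)$ we define
$$\mu_\pm:=\inf\{s>0:\ \pm s\in\sigma_e(L)\}\in\,]0,+\infty],\qquad \underline\mu:=\min(\mu_+,\mu_-),\qquad\bar\mu:=\max(\mu_+,\mu_-).$$
We call $L$ \emph{strongly indefinite} if $\bar\mu<\infty$. As in \cite{ou}, the unperturbed functional is
$$\Phi_*(x)=\tfrac12\langle Lx,x\rangle+\Psi_*(x),$$
where $\Psi_*$ is $C^2$ with compact gradient, and $M$ is a compact connected $C^1$ submanifold without boundary satisfying {\bf[ND]}. The problem is local, so we take
$$\Omega=\{x\in X:\ \dist(x,M)<\rho\},$$
where $\rho>0$ is small and will be fixed in Section \ref{s3}. In particular $\nabla\Psi_*(\Omega)$ is relatively compact. Cohomology is singular with $\mathbb Z_2$ coefficients, and $\cl(M)$ is the largest number of classes of positive degree with nonzero product.

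\begin{definition}
An \emph{$\epsilon$-path} is a family $\Phi_t=\Phi_*+\Theta_t$, $t\in[0,1]$, with $\Theta\in C^\infty([0,1]\times\Omega)$ and $\Theta_0=0$, such that at every point $(t,x)$
$$\|\partial_t\nabla\Theta_t(x)\|\le\epsilon\qquad\text{and}\qquad\hess\Phi_t(x)\text{ is Fredholm}.$$
Given $y\in X$, the path satisfies {\bf[PS]}$_y$ if every sequence $(t_n,x_n)$ with $\nabla\Phi_{t_n}(x_n)\to y$ has a subsequence converging in $[0,1]\times X$.
\end{definition}

Similarly, a single functional satisfies {\bf[PS]} if every sequence along which its gradient tends to zero has a convergent subsequence. This is trivially true if the gradient is bounded away from zero.

\begin{theorem}\label{t1}
Let $\Psi_*$ be of class $C^\infty$. The following hold for every small enough $\epsilon>0$.
\begin{enumerate}
\item[(i)] If an $\epsilon$-path satisfies {\bf[PS]}$_y$ for all $y\in X$, then $\Phi_1$ has at least $1+\cl(M)$ critical points.
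\item[(ii)] If $\chi(M)\ne0$ and an $\epsilon$-path satisfies {\bf[PS]}$_0$, then $\Phi_1$ has a critical point. If $\chi(M)=0$ and $L$ is strongly indefinite, there is an $\epsilon$-path satisfying {\bf[PS]}$_0$ with $\inf_\Omega\|\nabla\Phi_1\|>0$.
\item[(iii)] If $L$ is strongly indefinite then, whatever $M$ is, there is an $\epsilon$-path with $\inf_\Omega\|\nabla\Phi_1\|>0$.
\end{enumerate}
\end{theorem}

Our second result involves no paths, and allows perturbations which are merely $C^1$. For $\kappa\in[0,\infty[$, let $\mathcal P(\kappa,\epsilon)$ be the set of $\Theta\in C^1(\Omega)$ such that $\|\nabla\Theta\|\le\epsilon$ and $\nabla\Theta=A+C$, where $A$ is $\kappa$-Lipschitz and $C$ has relatively compact range.

\begin{theorem}\label{t2}
There is $\epsilon_0>0$ for which the following hold.
\begin{enumerate}
\item[(i)] If $\kappa\le\bar\mu$ and $\Theta\in\mathcal P(\kappa,\epsilon_0)$, then $\Phi=\Phi_*+\Theta$ satisfies $\inf_\Omega\|\nabla\Phi\|=0$. If $\Phi$ satisfies {\bf[PS]}, which is automatic for $\kappa<\underline\mu$, then it has at least $1+\cl(M)$ critical points.
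\item[(ii)] If $\kappa>\bar\mu$, then for every $\epsilon>0$ there is a smooth $\Theta\in\mathcal P(\kappa,\epsilon)$ such that $\inf_\Omega\|\nabla(\Phi_*+\Theta)\|>0$.
\end{enumerate}
\end{theorem}

The examples in both theorems come from one model. Given a Hilbert space with a fixed orthonormal basis, let $\mathcal F$ be the class of smooth maps which are bounded, have bounded derivatives of every order, and near each point depend on only finitely many coordinates.

\begin{theorem}\label{t3}
Let $q(z)=\frac12(\|z^+\|^2-\|z^-\|^2)$ on $\ell^2\times\ell^2$. For every $\kappa>1$ there is a real function $\psi\in\mathcal F$ such that
$$\sup\|\hess\psi\|\le\kappa,\qquad\inf\|\nabla(q+\psi)\|>0.$$
\end{theorem}

The gradient of $\psi$ is \emph{locally} compact, and its Hessian has finite rank at every point. The same will be true of the perturbations constructed for Theorems \ref{t1} and \ref{t2}. Alternatively, multiplying $\psi$ by a cutoff at a large radius gives a function which equals $q$ outside a ball and still has its gradient bounded away from zero.

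\medbreak

In general {\bf[PS]} cannot be omitted from Theorem \ref{t2}{\em(i)} once $\kappa>\underline\mu$. This follows from a variant of Shkarin's counterexample to Rolle's theorem \cite{shk}.

\begin{example}
Let $X=L^2(0,1)$ and $\Phi_*(x)=\frac12\|x\|^2$, so that $\underline\mu=1$ and $\bar\mu=\infty$. Take a smooth convex $\theta$ with $\theta'=-\frac12$ on $[0,1]$ and $\theta'=1$ on $[2,\infty[$, and put
$$f(x)=\tfrac12\int_0^1s\,(x(s)-1)^2\,ds+\tfrac12\theta(\|x\|^2).$$
A critical point would be $x(s)=s/(s+\lambda)$ with $\lambda=\theta'(\|x\|^2)$. If $\lambda<0$ this is not in $X$. If $\lambda\ge0$ then $\|x\|\le1$, so that $\lambda=-\frac12$. Hence $f$ has no critical points.

Now let $\Theta=a(\|x\|^2)(\eta f-\Phi_*)$, where $a$ decreases from the value $1$ on $[0,2]$ to the value $0$ near infinity, with $|sa'|+|s^2a''|\le\eta$. For small $\eta$, the radial derivative of $\Phi_*+\Theta$ is positive on $\|x\|^2\ge2$. So $\Phi_*+\Theta$ has no critical points, while $\|\hess\Theta\|\le1+O(\eta)$. Replacing $\Theta$ by $\nu^2\Theta(\cdot/\nu)$, with $\nu$ small, makes it $C^1$-small.
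\end{example}

\section{Preparing the proofs I: the functional near $M$}\label{s3}

Changing signs and adding a constant, we assume that $\bar\mu=\mu_-$ and $\Phi_*=0$ on $M$. By the Weyl--von Neumann theorem, $L$ is a diagonal operator plus a compact one. The diagonal entries accumulate exactly at $\sigma_e(L)$. We may change them by a null sequence and transfer all compact terms to $\Psi_*$. We therefore assume:

\smallskip
\emph{$L$ is diagonal in an orthonormal basis, its eigenvalues lie in $\sigma_e(L)$, and each of $\mu_+$, $-\mu_-$ is, when finite, an eigenvalue of infinite multiplicity.}
\smallskip

In particular $L$ is invertible and $X=X^+\oplus X^-$, with $L\ge\mu_+$ on $X^+$ and $L\le-\mu_-$ on $X^-$. Let $Y_n$ be the sum of $X^+$ and the span of the first $n$ basis vectors of $X^-$; if $X^-=\{0\}$ then $Y_n=X$. Let $P_n$ be the orthogonal projection onto $Y_n$, and $Q_n=I-P_n$. Then $Q_n\to0$ uniformly on compact sets.

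\medbreak

We write $p:=\nabla\Phi_*$, and $\Pi_m$ for the orthogonal projection onto $T_mM$. The next statement fixes $\rho$ and collects what we need to know about $\Phi_*$.

\begin{prop}\label{p1}
If $\rho$ is small enough, there are a continuous retraction $\pi:\Omega\to M$ and constants $\Lambda\ge1$ and $c,\delta_0>0$ with the properties below. Here $n$ is large, $r:=\rho/(8\Lambda)$, and
$$N_n:=\{x\in\Omega\cap Y_n:\ \|p(x)\|\le r\},\qquad N_n^-:=\{x\in N_n:\ \Phi_*(x)<-c\}.$$
\begin{enumerate}
\item[(a)] On $\Omega$ one has $\|\hess\Phi_*\|\le2\Lambda$ and $\dist(x,M)\le2\Lambda\|p(x)\|$. Moreover, $\Pi_{\pi(x)}p(x)=o(\|p(x)\|)$ as $\dist(x,M)\to0$.
\item[(b)] Let $x\in N_n\setminus N_n^-$ satisfy $\|p(x)\|=r$ or $\Phi_*(x)=-c$. There is a unit vector $v\in Y_n$ with $\langle p(x),v\rangle\ge\delta_0$ and, if $\|p(x)\|=r$, also $\langle\hess\Phi_*(x)p(x),v\rangle>0$.
\item[(c)] There is $\omega\in H^*(N_n,N_n^-)$ with $\omega\cup\pi^*\alpha\ne0$ for every nonzero $\alpha\in H^*(M)$.
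\end{enumerate}
\end{prop}

By {\em(a)}, the set $N_n$ lies within distance $\rho/4$ of $M$ and is closed in $X$.

\section{Preparing the proofs II: a map without approximate fixed points}\label{s4}

Functions in $\mathcal F$ will be produced by the following observation.

\begin{lemma}\label{lsum}
Let $\beta:\R\to[0,\infty[$ be smooth, vanish near $0$, and have bounded derivatives of all orders $\ge2$. Then $z\mapsto(\beta(z_j))_j$ is a smooth map $\ell^2\to\ell^1$ which locally depends on finitely many coordinates. All its derivatives are bounded on each set $\{\sum_j\beta(z_j)\le\mathrm{const}\}$.
\end{lemma}
\begin{proof}
Near any point, all but finitely many components vanish. Since $\beta\ge0$ we have $\beta'^2\le2\|\beta''\|_\infty\,\beta$, and the Cauchy--Schwarz inequality bounds the first derivative. For $k\ge2$, the $k$-th derivative has norm at most $\|\beta^{(k)}\|_\infty$.
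\end{proof}

We also need a strong form of the failure of Brouwer's theorem. We write $\|x\|_\infty=\max_j|x_j|$.

\begin{prop}\label{p2}
There is a map $T=(T_j)_j:\ell^2\to\ell^2$ of class $\mathcal F$, with $0\le T_j\le1$, such that:
\begin{enumerate}
\item[(a)] near each point, all but at most three of the $T_j$ vanish identically;
\item[(b)] $\|x-T(x)\|_\infty\ge1/10$ for every $x\in\ell^2$.
\end{enumerate}
\end{prop}

\section{Counting critical points up to the threshold}\label{s5}

We prove Theorem \ref{t2}{\em(i)} with some auxiliary variables, which will be used in Section \ref{s6}. The perturbation need not be small in these variables, and $\epsilon_0$ does not depend on their number. Choose $\epsilon_0>0$ so that
\begin{equation}\label{eps0}
2\epsilon_0/\bar\mu\le\rho/4,\qquad \epsilon_0(1+4\Lambda/\bar\mu)\le\delta_0/2.
\end{equation}

\begin{lemma}\label{lcount}
Let $k\ge0$, write $\zeta=(\zeta^+,\zeta^-)\in\R^k\times\R^k$, and let
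$$\Phi(x,\zeta)=\Phi_*(x)+\tfrac12(|\zeta^+|^2-|\zeta^-|^2)+\Theta(x,\zeta),\qquad\Theta\in C^1(\Omega\times\R^{2k}).$$
Suppose that $\nabla_\zeta\Theta$ is bounded, $\|\nabla_x\Theta\|\le\epsilon_0$, and $\nabla_x\Theta=A(x)+C(x,\zeta)$, where $A$ is $\kappa$-Lipschitz with $\kappa\le\bar\mu$ and $C$ has relatively compact range. If $\Phi$ satisfies {\bf[PS]}, then it has at least $1+\cl(M)$ critical points.
\end{lemma}

\begin{proof}
We may assume that there are finitely many critical points. Throughout, $n$ is large.

\medbreak

{\em First step: an approximate reduction.} Take $e_n\in\,]0,1[$ with
$$e_n\to0,\qquad e_n\ge\sup\|Q_nC\|+\sup\|Q_n\nabla\Psi_*\|.$$
Put $t_n=1-\sqrt{e_n}$, and let $\Phi_n$ be obtained from $\Phi$ by replacing $\Theta$ with $t_n\Theta$. Note that $\|Q_nA\|\le2\epsilon_0$. For $x\in Y_n$ with $\dist(x,M)<\rho/2$, the map
$$w\mapsto-t_nL^{-1}Q_nA(x+w)$$
is a contraction, with constant $t_n$, of the closed ball of radius $2\epsilon_0/\bar\mu$ in $Q_nX$. Its fixed point $w_n(x)$ is Lipschitz in $x$, with constant $t_n/(1-t_n)\le e_n^{-1/2}$. (If $\bar\mu=\infty$ then $w_n=0$.)

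Set $\iota_n(x,\zeta)=(x+w_n(x),\zeta)$ and $\phi_n=\Phi_n\circ\iota_n$. Let $g_n$ be the component of $(\nabla\Phi_n)\circ\iota_n$ in $Y_n\times\R^{2k}$. The remaining component is $Q_n(\nabla\Psi_*+t_nC)\circ\iota_n$, of norm at most $e_n$. Hence, along any $C^1$ curve $z(s)$, the locally Lipschitz function $\phi_n$ satisfies
\begin{equation}\label{dini}
\Big|\frac{d}{ds}\phi_n(z)-\langle g_n(z),\dot z\rangle\Big|\le\sqrt{e_n}\,\|\dot z\|\qquad\text{a.e.}
\end{equation}
Moreover $g_n-(\nabla\Phi)\circ\iota_n\to0$ uniformly.

\medbreak

{\em Second step: minimax values.} Let $R=1+\sup|\nabla_\zeta\Theta|$, and define on $(\Omega\cap Y_n)\times\R^{2k}$
$$f_1=\|p(x)\|^2-r^2,\quad f_2=|\zeta^+|^2-R^2,\quad f_3=\Phi_*(x)+c,\quad f_4=R^2-|\zeta^-|^2,$$
$$W=\{f_1\le0,\ f_2\le0\},\qquad W^-=W\cap\big(\{f_3<0\}\cup\{f_4<0\}\big).$$
On $W\setminus W^-$ the functions $\phi_n$ are bounded independently of $n$, and $\phi_n-\Phi\circ\iota_n\to0$ uniformly.

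The pair $(W,W^-)$ is the product of $(N_n,N_n^-)$ with a pair having the cohomology of a $k$-disc modulo its boundary. By Proposition \ref{p1}{\em(c)} and the K\"unneth formula, it carries a class $\omega_0$ with $\omega_0\cup\pi^*\alpha\ne0$ whenever $\alpha\ne0$. Let $\ell=\cl(M)$, and choose classes $\alpha_1,\dots,\alpha_\ell\in H^*(M)$ of positive degree with nonzero product. Set
$$\omega_i=\omega_{i-1}\cup\pi^*\alpha_i,\qquad W^a=W^-\cup\{z\in W:\ \phi_n(z)<a\},$$
$$c_i^n=\sup\{a:\ \omega_i\text{ vanishes on }(W^a,W^-)\},\qquad 0\le i\le\ell.$$
These numbers lie between the infimum and the supremum of $\phi_n$ on $W\setminus W^-$. Passing to a subsequence, $c_i^n\to c_i$. We shall show that the $c_i$ are critical values of $\Phi$ and increase strictly.

\medbreak

{\em Third step: a deformation.} Fix $i$, put $a=c_i$, and let $K$ be the set, possibly empty, of critical points of $\Phi$ at level $a$. Choose $0<\varrho\le1$ so that the balls of radius $3\varrho$ about the points of $K$ are disjoint and contained in $\Omega\times\R^{2k}$. For small $\delta>0$ and all large $n$ we have $\|g_n\|\ge\delta$ on the closed set
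$$S=\{z\in W\setminus W^-:\ |\phi_n(z)-a|\le\delta,\ \dist(z,K)\ge\varrho\}.$$
Otherwise, along a subsequence, we would find points $z_n\in W\setminus W^-$ with $\dist(z_n,K)\ge\varrho$, $\nabla\Phi(\iota_nz_n)\to0$ and $\Phi(\iota_nz_n)\to a$. By {\bf[PS]}, a further subsequence of $\iota_nz_n$ would converge to a point of $K$. So would its projection $z_n$, which is absurd.

We may assume $\delta\le\frac12\min(\delta_0/2,1)$. For each $z\in S$ there is a unit vector $v_z$ such that
$$\langle g_n(z),v_z\rangle\ge\delta,\qquad\langle\nabla f_j(z),v_z\rangle>0\ \text{ whenever }f_j(z)=0.$$
If no $f_j$ vanishes at $z$, normalize $g_n(z)$. Otherwise normalize $(v,\zeta^+/R,-\zeta^-/R)$, where $v$ comes from Proposition \ref{p1}{\em(b)}, keeping the first component only if $f_1f_3=0$, the second only if $f_2=0$, and the third only if $f_4=0$. By \eqref{eps0} and the choice of $R$, the products of $g_n(z)$ with the retained components are at least $\delta_0/2$, $1$ and $1$, respectively.

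Take a neighborhood of $z$ on which $\langle g_n,v_z\rangle>\delta/2+\sqrt{e_n}$ and on which, for each $j$, either $f_j$ has no zeros or $\langle\nabla f_j,v_z\rangle>0$ throughout. Glue the vectors $v_z$, and the zero vector outside $S$, by a locally finite, locally Lipschitz partition of unity. We obtain a field of norm at most $1$, and we follow the flow of its opposite.

Each $f_j$ is nonincreasing near its zero set, so $W$ and $W^-$ are positively invariant. By \eqref{dini}, $\phi_n$ is nonincreasing, and it decreases at rate at least $\delta/2$ on $S$. Therefore, with $d=\delta\varrho/4$, the flow at time $\varrho$ carries
$$U=W^-\cup\{z\in W^{a+d}:\ \dist(z,K)>2\varrho\}$$
into $W^{a-d}$. As $c_i^n>a-d$, the class $\omega_i$ vanishes on $(U,W^-)$.

\medbreak

{\em Fourth step: conclusion.} If $K$ were empty we would get $c_i^n\ge a+d$ for all large $n$, which is false. So $c_i$ is a critical value. If $i<\ell$, the class $\pi^*\alpha_{i+1}$ vanishes on the union of the balls of radius $3\varrho$ about $K$, and hence on its intersection $U'$ with $W$. The sets $U$ and $U'$ are open in $W$ and cover $W^{a+d}$. Thus $\omega_{i+1}$ vanishes on $(W^{a+d},W^-)$, and $c_{i+1}\ge c_i+d$.
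\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}(i)]
Apply Lemma \ref{lcount} with $k=0$. If $\inf\|\nabla\Phi\|$ were positive, then {\bf[PS]} would hold and the lemma would give a critical point. If $\kappa<\underline\mu$, then $\|(L+A)(x)-(L+A)(x')\|\ge(\underline\mu-\kappa)\|x-x'\|$. Since $\nabla\Phi-(L+A)$ has relatively compact range, {\bf[PS]} follows.
\end{proof}

\section{From proper paths to finite-dimensional Hamiltonian systems}\label{s6}

We turn to Theorem \ref{t1}{\em(i)}. Properness gives no control on Galerkin approximations of $\Phi_t$, so we proceed differently. We show that $\Phi_t$ solves a Hamilton--Jacobi equation whose Hamiltonian, locally in time and momentum, depends on $x$ through a finite-dimensional projection. The momentum will move with small speed. This confines all relevant characteristics to finitely many of these local pieces.

\medbreak

Fix an $\epsilon$-path satisfying {\bf[PS]}$_y$ for all $y$, with $\epsilon\le r$. Write $F_t=\nabla\Phi_t$ and $D=\{y\in X:\|y\|<r\}$. By Proposition \ref{p1}{\em(a)},
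\begin{equation}\label{inside}
F_t(x)\in D\quad\Longrightarrow\quad\dist(x,M)<\rho/2.
\end{equation}
Subtracting a function of $t$, we assume that $\Theta_t$ vanishes at a fixed point of $M$. Any two points of $\Omega$ are joined in $\Omega$ by a path of bounded length, so $\partial_t\Theta_t=O(\epsilon)$. Multiplying by a fixed cutoff, we get a smooth function $H_t(x)$ on $[0,1]\times X$, with bounded support, such that
$$H_t=\partial_t\Phi_t\ \text{ on }\{\dist(\cdot,M)\le\rho/2\},\qquad\|\nabla H_t\|\le C_1\epsilon.$$
Here $C_1$ depends only on $\Omega$. We require $\epsilon_1:=13C_1\epsilon\le\min(\epsilon_0,r/2)$. The orthogonal projection onto a subspace $V$ is denoted by $P_V$.

\begin{lemma}\label{lloc}
Each $(t_0,y_0)\in[0,1]\times D$ has a neighborhood $O$ with the following property. There are a finite-dimensional subspace $V$ and a smooth function $h(t,v,y)$, defined for $(t,y)\in O$ and $v\in V$, such that $h=0$ for large $\|v\|$, $\|\nabla_vh\|\le\epsilon_1$, and
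$$\partial_t\Phi_t(x)=h(t,P_Vx,F_t(x))\qquad\text{whenever }(t,F_t(x))\in O.$$
\end{lemma}

\begin{proof}
We shrink $O\subset[0,1]\times D$ finitely many times. By {\bf[PS]}$_{y_0}$ and \eqref{inside}, the set $K=F_{t_0}^{-1}(y_0)$ is compact, and $(t,F_t(x))\in O$ forces $x$ to be as close to $K$ as we wish. If $K$ is empty, take $h=0$.

For $a\in K$ let $\Pi^a$ be the orthogonal projection onto the kernel of $\hess\Phi_{t_0}(a)$. It has finite rank, and $\Pi^a+\hess\Phi_{t_0}(a)$ is invertible. By the implicit function theorem, the equations
$$\Pi^ax=\Pi^av,\qquad(I-\Pi^a)(F_t(x)-y)=0$$
have a unique solution $x=\Xi_a(t,v,y)$ near $a$, for $(t,y)\in O$ and $v$ in a ball $B(a,3\rho_a)\subset X$. At $(t_0,a,y_0)$ we have $\partial_v\Xi_a=\Pi^a$. Taking $\rho_a$ and $O$ small, we get $\|\partial_v\Xi_a\|\le2$ and
\begin{equation}\label{retr}
\Xi_a(t,v,F_t(x))=x\quad\text{if }\ x,v\in B(a,3\rho_a),\ \ \Pi^av=\Pi^ax,\ \ (t,F_t(x))\in O.
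\end{equation}

Keep finitely many points $a$ such that the balls $B(a,\rho_a)$ cover $K$. Choose smooth functions $\theta_a\ge0$, supported in $B(a,2\rho_a)$, whose sum is $1$ near $K$. Put $\Xi=\sum_a\theta_a(v)\,\Xi_a$. For $v\in K$ and $(t,y)=(t_0,y_0)$, all the relevant $\Xi_a$ equal $v$ and $\sum\nabla\theta_a=0$. Hence $\Xi=v$ and $\|\partial_v\Xi\|\le2$ at these points. By compactness there is $0<d<\min\rho_a$ such that, for $(t,y)\in O$ and $\dist(v,K)<d$,
$$\textstyle\sum_a\theta_a(v)=1,\qquad\|\partial_v\Xi\|\le3,\qquad\|\Xi-v\|\le5d.$$
The last bound follows from the previous one, once $O$ is so small that $\|\Xi-v\|\le d$ for $v\in K$.

Let $V$ be a finite-dimensional space which contains the ranges of the $\Pi^a$ and is within distance $d/8$ of every point of $K$. Choose a smooth $\theta:V\to[0,1]$ with $\|\nabla\theta\|\le2/d$, supported in $\{\dist(v,K)<d\}$ and equal to $1$ on $\{\dist(v,K)\le3d/8\}$. Define
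$$h(t,v,y)=H_t\big(v+\theta(v)(\Xi(t,v,y)-v)\big).$$
The $v$-derivative of the argument has norm at most $3+10$, so $\|\nabla_vh\|\le\epsilon_1$.

Finally, arrange that $(t,F_t(x))\in O$ implies $\dist(x,K)<d/8$. Then $\|x-P_Vx\|\le d/4$ and $\theta(P_Vx)=1$. By \eqref{retr}, $\Xi(t,P_Vx,F_t(x))=x$. Together with \eqref{inside}, this gives the required identity.
\end{proof}

\begin{lemma}\label{lglob}
There are a finite-dimensional subspace $V$ and a smooth function $h(t,x,y)$ on $[0,1]\times X\times X$ such that:
\begin{enumerate}
\item[(a)] $h(t,x,y)=h(t,P_Vx,y)$ and $\|\nabla_xh\|\le\epsilon_1$. The restriction of $h$ to $[0,1]\times V\times V$ has bounded derivatives of all orders.
\item[(b)] If a solution of
\begin{equation}\label{ham}
\dot x=-\nabla_yh,\qquad\dot y=\nabla_xh,\qquad t\in[0,1],
\end{equation}
satisfies $x(0)\in\Omega$, $y(0)=p(x(0))$ and $y(1)=0$, then $x(1)$ is a critical point of $\Phi_1$.
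\end{enumerate}
\end{lemma}

\begin{proof}
Choose triples $(O_\alpha,V_\alpha,h_\alpha)$ as in Lemma \ref{lloc}, with $\overline O_\alpha\subset[0,1]\times D$, and a subordinate smooth, locally finite partition of unity $\{\varrho_\alpha\}$ on $[0,1]\times D$. Call a $C^1$ curve $y:[0,1]\to X$ \emph{admissible} if
$$y(1)=0,\qquad\|\dot y\|\le\epsilon_1,\qquad\dot y(t)\in\sum\{V_\alpha:\ \varrho_\alpha(t,y(t))\ne0\}\ \text{ for all }t.$$
Let $\mathcal R_\tau$ be the closure of the set of points $(t,y(t))$ with $t\ge\tau$ and $y$ admissible. It is contained in $[0,1]\times\{\|y\|\le r/2\}$.

We claim that \emph{$\mathcal R_0$ is compact}. The set $\mathcal R_1$ is a point. If $\mathcal R_\tau$ is compact for all $\tau>\tau_*$, then the bound on $\dot y$ shows that $\mathcal R_{\tau_*}$ is totally bounded, hence compact. Now suppose that $\mathcal R_\tau$ is compact, with $\tau>0$. Some uniform neighborhood of it meets only finitely many of the supports; let $V'$ be the sum of the corresponding spaces $V_\alpha$. For a fixed small $\delta>0$, every admissible curve stays in this neighborhood during $[\tau-\delta,\tau]$. During that time $y(t)-y(\tau)$ lies in a bounded subset of $V'$. So $\mathcal R_{\tau-\delta}$ is compact, and the claim follows.

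Let $\mathcal A$ be the finite set of indices whose supports meet $\mathcal R_0$, and put
$$V=\sum_{\alpha\in\mathcal A}V_\alpha,\qquad h(t,x,y)=\sum_{\alpha\in\mathcal A}\varrho_\alpha(t,y)\,h_\alpha(t,P_{V_\alpha}x,y).$$
For $y\in V$, each term comes from a compactly supported function on $[0,1]\times V_\alpha\times V$. This gives {\em(a)}. Since $\sum_{\mathcal A}\varrho_\alpha=1$ near $\mathcal R_0$, we also have
\begin{equation}\label{hj}
\partial_t\Phi_t(x)=h(t,x,F_t(x))\qquad\text{when }(t,F_t(x))\text{ is near }\mathcal R_0.
\end{equation}

For a solution as in {\em(b)}, the curve $y$ is admissible, so its graph lies in $\mathcal R_0$. Let $J$ be the set of times at which $x(t)\in\Omega$ and $y(t)=F_t(x(t))$. It contains $0$, and it is closed by \eqref{inside}. Given $t_0\in J$, solve $\dot\xi=-\nabla_yh(t,\xi,F_t(\xi))$ with $\xi(t_0)=x(t_0)$. Differentiating \eqref{hj} in $x$ gives $\partial_tF_t=\nabla_xh+(\hess\Phi_t)\nabla_yh$. Hence $(\xi,F_t(\xi))$ solves \eqref{ham} near $t_0$, and by uniqueness $J$ is open. Thus $1\in J$.
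\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(i)]
Consider the Hamiltonian system on $V\times V$ defined by the restriction of $h$. For large $\nu$, its evolution $(v,y)\mapsto(v',y')$ from time $j/\nu$ to time $(j+1)/\nu$ is uniformly $C^1$-close to the identity. So $(v',y)$ are global coordinates. The form $\langle y'-y,dv'\rangle-\langle v'-v,dy\rangle$ is closed, and its primitive $G_j(v',y)$ describes the evolution by
$$y'-y=\nabla_{v'}G_j(v',y),\qquad v'-v=-\nabla_yG_j(v',y).$$
In particular $\nabla G_j$ is bounded and $\|\nabla_{v'}G_j\|\le\epsilon_1/\nu$. For $x\in\Omega$ and $y_j,w_j\in V$ define
$$\widehat\Phi=\Phi_*(x)+\sum_{j=0}^{\nu-1}\langle y_j,w_j\rangle+\sum_{j=0}^{\nu-1}G_j(v_{j+1},y_j),\qquad v_j:=P_Vx+\sum_{i<j}w_i.$$
The $x$-gradient of the last sum lies in $V$ and has norm at most $\epsilon_1\le\epsilon_0$. In the variables $\zeta^\pm=(y\pm w)/\sqrt2$, the hypotheses of Lemma \ref{lcount} hold with $A=0$. Indeed, {\bf[PS]} holds because $\nabla\widehat\Phi$ is an invertible operator plus a map with relatively compact range. So $\widehat\Phi$ has at least $1+\cl(M)$ critical points. At each of them,
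$$w_j=-\nabla_yG_j,\qquad y_j=-\sum_{i\ge j}\nabla_{v'}G_i,\qquad p(x)=y_0.$$
Setting $y_\nu=0$, these equations say that $(v_j,y_j)$ are the values at the times $j/\nu$ of a trajectory $(v(t),y(t))$ in $V\times V$. Put
$$x(t)=x-\int_0^t\nabla_yh(s,v(s),y(s))\,ds,$$
where the gradient is taken in $X$. Then $P_Vx(t)=v(t)$, and $(x(t),y(t))$ solves \eqref{ham}. By Lemma \ref{lglob}{\em(b)}, $x(1)$ is a critical point of $\Phi_1$. Different critical points of $\widehat\Phi$ give different solutions of \eqref{ham}, and hence different endpoints $(x(1),0)$.
\end{proof}

\section{A saddle without almost critical points}\label{s7}

With $T$ as in Proposition \ref{p2}, the function $\langle\xi-T(\xi),u\rangle$ has no almost critical points. However, it is not a bounded perturbation of $\langle\xi,u\rangle$, and cutting off in $u$ may bring critical points back. We shall use infinitely many blocks of such variables, of which at most three are switched on at any point. A second use of $T$ decides which.

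\begin{lemma}\label{lmodel}
There is $\psi_0\in\mathcal F$ such that $\inf\|\nabla(q+\psi_0)\|_\infty>0$.
\end{lemma}

\begin{proof}
Take a smooth $\sigma:\R\to[0,1]$, equal to $0$ on $]-\infty,\frac1{20}]$ and to $1$ on $[\frac1{10},\infty[$. Define the switches
$$s_k(b)=\sigma(T_k(b)-b_k),\qquad b\in\ell^2,\quad k\ge1.$$
They have a common Lipschitz constant $C_0\ge1$. Suppose that $b$ has nonnegative coordinates. Then $s_k$ and $\nabla s_k$ vanish at $b$ unless $T_k(b)>b_k$. We call such indices $k$ \emph{active}. There are at most three of them, and they satisfy $b_k<1$.

Fix an integer $N\ge180\,C_0$ and put $\eta=1/(2N+1)$. Mollifying $(|s|-3\eta/4)_+$ gives a function $\beta$ as in Lemma \ref{lsum} with
$$\beta=0\ \text{ on }[-\eta/2,\eta/2],\qquad|\beta'|\le1,\qquad\beta(s)\ge|s|-\eta.$$
For $v\in\ell^2$ let $S(v)=\sum_j\beta(v_j)$. Then $\|\nabla S\|_\infty\le1$ and $\|v\|_\infty\le\eta+S(v)$.

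In the coordinates $\xi=(z^++z^-)/\sqrt2$, $u=(z^+-z^-)/\sqrt2$ we have $q=\langle\xi,u\rangle$. This change preserves $\mathcal F$ and alters $\|\cdot\|_\infty$ by a factor of at most $\sqrt2$. Relabel the coordinates so that $\xi=(\xi_{ki})$ and $u=(u_{ki})$, where $k\ge1$, $-N\le i\le N$ and $\xi_{ki},u_{ki}\in\ell^2$. Put
$$b_k=\sum_iS(u_{ki}),\qquad B=\sum_kb_k,\qquad E_k=\sum_i\langle T(\xi_{ki}),u_{ki}\rangle.$$
The essential point is that the following bound does not depend on $N$:
\begin{equation}\label{energy}
|E_k|\le3\sum_i\|u_{ki}\|_\infty\le3(1+b_k).
\end{equation}
Let $\theta$ be smooth, equal to $1$ on $]-\infty,4]$ and to $0$ on $[5,\infty[$, and define
$$\psi_0=\theta(B)\Big[\sum_{k,i}\frac{i}{10}\,S(u_{ki})-\sum_ks_k(b)\,E_k\Big].$$

Let us check that $\psi_0\in\mathcal F$. On $\{B\le5\}$, Lemma \ref{lsum} controls $b$, $B$ and the first sum, and we have $\|u\|_\infty\le6$. By Proposition \ref{p2}{\em(a)}, the second sum locally has at most three terms. For the same reason, the values of $T$ and of its derivatives have at most three nonzero coordinates. Hence each $E_k$ locally depends on finitely many coordinates, and its derivatives are bounded on $\{B\le5\}$, uniformly in $k$.

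\medbreak

Now let $f=q+\psi_0$, and suppose that $\|\nabla f\|_\infty<\eta/2$ at some point. If $s_k(b)=0$ there, then $\nabla_{\xi_{ki}}f=u_{ki}$, so that $\|u_{ki}\|_\infty<\eta/2$ for all $i$. Thus
\begin{equation}\label{off}
s_k(b)=0\quad\Longrightarrow\quad b_k=0.
\end{equation}
In particular, only active indices contribute to $B$. So $B\le3$, and $\theta(B)=1$ near our point.

By Proposition \ref{p2}{\em(b)} there is $k$ with $|T_k(b)-b_k|\ge\frac1{10}$. The case $b_k\ge T_k(b)+\frac1{10}$ contradicts \eqref{off}. Therefore $s_k(b)=1$, and for this $k$ and every $i$,
$$\nabla_{u_{ki}}f=\xi_{ki}-T(\xi_{ki})+\Big(\frac i{10}-\Delta\Big)\nabla S(u_{ki}),\qquad\Delta:=\sum_l\frac{\partial s_l}{\partial b_k}(b)\,E_l.$$
The number $\Delta$ does not depend on $i$. Only active indices $l$ contribute to it, so \eqref{energy} gives $|\Delta|\le18\,C_0\le N/10$. Choose $i$ with $|i/10-\Delta|\le\frac1{20}$. Using Proposition \ref{p2}{\em(b)} once more,
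$$\|\nabla_{u_{ki}}f\|_\infty\ge\tfrac1{10}-\tfrac1{20}>\eta/2,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
It remains to lower the norm of the Hessian. Let $\delta=\inf\|\nabla(q+\psi_0)\|_\infty$, write $q=\frac12\sum_j\varsigma_jz_j^2$ with $\varsigma_j=\pm1$, and fix $0<\nu<1$. Choose a smooth even function $\varphi$, vanishing near $0$, with $0\le\varphi''\le1$ and $\varphi''(s)=1$ for $|s|\ge\nu\delta/2$. Then
$$|\varphi'(s)-s|\le\nu\delta/2,\qquad\varphi'(s)^2\le2\varphi(s)\le s^2.$$
Put $U=\sum\varphi(z_j)$ and $\widetilde U=\sum\varsigma_j\varphi(z_j)$. Define $U_0$ by $\sqrt{2U_0}=2+2\sup\|\nabla\psi_0\|$. Take a smooth, compactly supported $a:[0,\infty[\,\to[0,1]$, equal to $1$ on $[0,U_0]$, with $|sa'|\le\nu/2$ and $|s^2a''|\le\nu/2$; a slowly varying function of $\log s$ will do. By Lemma \ref{lsum},
$$\psi:=\nu\psi_0-(1-\nu)\,a(U)\,\widetilde U\in\mathcal F.$$
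We have $|\widetilde U|\le U$ and $\|\nabla\widetilde U\|^2=\|\nabla U\|^2\le2U$, and the Hessians of $U$ and $\widetilde U$ have norm at most $1$. Hence
$$\|\hess\psi\|\le\nu\sup\|\hess\psi_0\|+1+5U|a'(U)|+2U^2|a''(U)|,$$
which is at most $\kappa$ if $\nu$ is small.

Where $U\le U_0$, we have
$$\partial_j(q+\psi)=\nu\,\partial_j(q+\psi_0)+(1-\nu)\varsigma_j\big(z_j-\varphi'(z_j)\big),$$
so that $\|\nabla(q+\psi)\|\ge\nu\delta/2$. On the other hand, at every point
$$|\partial_j(q+\psi-\nu\psi_0)|\ge|z_j|-(1-\nu)|z_j|-\tfrac\nu2|z_j|=\tfrac\nu2|z_j|.$$
Where $U\ge U_0$ we have $\|z\|\ge\sqrt{2U_0}$, and therefore $\|\nabla(q+\psi)\|\ge\nu$.
\end{proof}

We now place the model in coordinates where $\nabla\Psi_*$ is negligible.

\begin{lemma}\label{lplant}
Let $\bar\mu<\kappa<\infty$ and $\epsilon>0$, and let $E$ be the span of finitely many basis vectors. There is $\Theta^*\in\mathcal F$ such that
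$$|\Theta^*|+\|\nabla\Theta^*\|\le\epsilon,\qquad\|\hess\Theta^*\|\le\kappa,\qquad\inf_\Omega\|(I-P_E)\nabla(\Phi_*+\Theta^*)\|>0.$$
\end{lemma}

\begin{proof}
Take $\psi$ from Theorem \ref{t3}, with $\|\hess\psi\|\le\kappa/\bar\mu$ and $\|\nabla(q+\psi)\|\ge\delta>0$. Let $e_1^\pm,e_2^\pm,\dots$ be basis vectors with eigenvalues $\pm\mu_\pm$. Define $J_n:X\to\ell^2\times\ell^2$ and $\Theta^*$ by
$$(J_nx)_j^\pm=\sqrt{\mu_\pm}\,\langle x,e_{n+j}^\pm\rangle,\qquad\Theta^*(x)=\lambda^2\psi(J_nx/\lambda).$$
Since $\|J_n\|^2=\bar\mu$, the first two bounds hold for a small $\lambda>0$ independent of $n$. Let $Z_n$ be the range of $J_n^*$. Then $P_{Z_n}Lx=J_n^*\nabla q(J_nx)$, and so
$$P_{Z_n}\nabla(\Phi_*+\Theta^*)(x)=\lambda J_n^*\nabla(q+\psi)(J_nx/\lambda)+P_{Z_n}\nabla\Psi_*(x).$$
The first term has norm at least $\lambda\delta\sqrt{\underline\mu}$. The second tends to zero uniformly on $\Omega$ as $n\to\infty$. Finally, $Z_n\perp E$ for large $n$.
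\end{proof}

Taking $\Theta=\Theta^*$ proves Theorem \ref{t2}{\em(ii)}. Taking $\Theta_t=t\Theta^*$ proves Theorem \ref{t1}{\em(iii)}: the Hessians along this path are compact perturbations of $L$, hence Fredholm.

\section{From cuplength to Euler characteristic}\label{s8}

It remains to prove Theorem \ref{t1}{\em(ii)}. Here $\Phi_*$ is smooth, and so is $M$, since near $m$ it coincides with the smooth manifold $\{(I-\Pi_m)p=0\}$. Fix the span $E$ of finitely many basis vectors such that $P_E$ embeds $M$. Every smooth function on $M$ then extends to $X$ as a compactly supported function of $P_Ex$, and the same holds for smooth families.

\medbreak

Suppose first that $\chi(M)\ne0$ and that {\bf[PS]}$_0$ holds. By \eqref{inside}, the zero set of $(t,x)\mapsto\nabla\Phi_t(x)$ is a compact subset of $[0,1]\times\Omega$. The Hessians are Fredholm of index zero. Their determinant line bundle is trivial over $\{0\}\times\Omega$, where they are compact perturbations of $L$, and hence over $[0,1]\times\Omega$. The oriented degree of Fredholm maps is invariant under oriented homotopies with compact zero set (see \cite{bf}). Thus the degree of $\nabla\Phi_1$ is, up to sign, the Leray--Schauder degree of $L^{-1}p$.

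The latter is $\pm\chi(M)$, by the classical computation. Namely, extend a Morse function on $M$ to a function $G$ as above. For small $\nu>0$, the Lyapunov--Schmidt reduction puts the zeros of $p+\nu\nabla G$ in bijection with the critical points $m$ of $G|_M$. Their local degrees are $(-1)^{\mathrm{ind}(m)}$ times the index of $L^{-1}(\hess\Phi_*(m)+\Pi_m)$, which is constant because $M$ is connected. So $\Phi_1$ has a critical point.

\medbreak

For the converse we use a fact about functions on $M$. Their critical points can never all disappear. But if $\chi(M)=0$, they can all be replaced by others which are not connected to them.

\begin{prop}\label{p3}
If $\chi(M)=0$, there is a smooth family $g_t:M\to\R$, $t\in[0,1]$, with $g_0=0$, whose critical locus $\Sigma=\{(t,m):dg_t(m)=0\}$ is a disjoint union of compact sets $\Sigma_0\subset\{t<1\}$ and $\Sigma_1\subset\{t>0\}$.
\end{prop}

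We use Lemma \ref{lplant} to erase $\Sigma_1$. Extend $g_t$ to a family $G_t$ as above, with $G_0=0$. Choose a smooth function $\theta$ of $(t,P_Ex)$, with values in $[0,1]$ and bounded derivatives, which equals $0$ near $\Sigma_0\cup\{t=0\}$ and $1$ near $\Sigma_1\cup\{t=1\}$. Let $\Gamma$ be the closure of $\{0<\theta<1\}$ in $[0,1]\times\Omega$. It is disjoint from $\Sigma$. We claim that, for all small $\nu>0$,
\begin{equation}\label{gap}
\|p+\nu\nabla G_t\|\ge\nu^2\qquad\text{on }\Gamma.
\end{equation}
Otherwise there are $\nu_n\to0$ and $(t_n,x_n)\in\Gamma$ with $p(x_n)+\nu_n\nabla G_{t_n}(x_n)=o(\nu_n)$. Then $p(x_n)=O(\nu_n)$. By Proposition \ref{p1}{\em(a)}, $\Pi_{\pi(x_n)}p(x_n)=o(\nu_n)$, and a subsequence converges to some $(t,m)\in\Gamma$ with $m\in M$. Dividing by $\nu_n$ we obtain $\Pi_m\nabla G_t(m)=0$. So $(t,m)\in\Sigma$, a contradiction.

\medbreak

Fix a small $\nu$ satisfying \eqref{gap}, and put
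$$\Theta_t=\nu G_t+\theta\,\Theta^*,$$
where $\Theta^*$ comes from Lemma \ref{lplant} and is so small that $\|\nabla(\theta\Theta^*)\|\le\nu^2/2$. If $\nu$ and $\Theta^*$ are small enough, this defines an $\epsilon$-path, since $\hess\Theta_t$ has finite rank.

On $\Gamma$ we have $\|\nabla\Phi_t\|\ge\nu^2/2$. Outside $\Gamma$, the function $\theta$ is locally equal to $0$ or to $1$. Where it is locally $1$, the gradient is bounded away from zero by Lemma \ref{lplant}, because $\nabla G_t\in E$. This includes all points with $t=1$. Consequently, any sequence with $\nabla\Phi_{t_n}(x_n)\to0$ eventually lies where $\theta$ is locally $0$. There $\nabla\Phi_t-L=\nabla\Psi_*+\nu\nabla G_t$ has relatively compact range, so the sequence has a convergent subsequence. This proves {\bf[PS]}$_0$ and completes the proof of Theorem \ref{t1}.\qed

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{p1}]
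Write $H_m=\hess\Phi_*(m)=L+K_m$. The operators $K_m$ are derivatives of a compact map, so they are compact. By {\bf[ND]}, $G_m=(H_m+\Pi_m)^{-1}-\Pi_m$ is well defined and continuous in $m$, and $G_mH_m=I-\Pi_m$. Let $\Lambda\ge1$ bound $\|H_m\|$ and $\|G_m\|$. The nonzero spectrum of $H_m$ then lies outside $]-1/\Lambda,1/\Lambda[$. Fix a continuous retraction $\pi$ of a neighborhood of $M$ onto $M$.

\medbreak

{\em(a)} Let $m'$ be a point of $M$ nearest to $x$. Then $v=x-m'$ is orthogonal to $T_{m'}M$. Taylor's formula gives $p(x)=H_{m'}v+o(\|v\|)$ and $\Phi_*(x)=\frac12\langle H_{m'}v,v\rangle+o(\|v\|^2)$, uniformly. In particular $v=G_{m'}p(x)+o(\|v\|)$. Also $\pi(x)-m'\to0$. Writing $m=\pi(x)$ and $p=p(x)$, we obtain, as $\dist(x,M)\to0$,
\begin{equation}\label{taylor}
\begin{gathered}
\dist(x,M)\le2\Lambda\|p\|,\qquad\Pi_mp=o(\|p\|),\\
\Phi_*(x)=\tfrac12\langle G_mp,p\rangle+o(\|p\|^2),\qquad\hess\Phi_*(x)=H_m+o(1).
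\end{gathered}
\end{equation}
This proves {\em(a)}. We set $c=r^2/(20\Lambda^3)$. Below, $o(r)$ and $o(r^2)$ denote terms which become uniformly small relative to $r$ and $r^2$ on taking first $\rho$ small and then $n$ large. For $x\in N_n$, both $Q_np=Q_n\nabla\Psi_*(x)$ and $Q_nH_mp=LQ_np+Q_nK_mp$ are $o(r)$.

\medbreak

{\em(b)} If $\|p\|=r$, let $v=P_n\big(G_mp+p/(2\Lambda)\big)$. Then $\|v\|\le2\Lambda r$, and \eqref{taylor} gives
$$\langle p,v\rangle=2\Phi_*(x)+\frac{r^2}{2\Lambda}+o(r^2)\ge\frac{r^2}{4\Lambda},\qquad
\langle\hess\Phi_*(x)p,v\rangle=r^2+\frac{\langle H_mp,p\rangle}{2\Lambda}+o(r^2)>0.$$
If $\|p\|<r$ and $\Phi_*(x)=-c$, then $\|p\|^2\ge c/\Lambda$ by \eqref{taylor}, and we take $v=P_np$. In both cases it remains to normalize $v$.

\medbreak

{\em(c)} The operators $H_{m,n}=L+P_nK_mP_n$ commute with $P_n$ and converge in norm to $H_m$, uniformly in $m$. Let $E_{m,n}$ and $E_m$ be the spectral projections of $H_{m,n}$ and $H_m$ for the interval $]-\infty,-1/(2\Lambda)[$. For large $n$ the endpoint is in the resolvent set. So $E_{m,n}$ is continuous in $m$, and $E_{m,n}\to E_m$ uniformly. On $Y_n$, the operator $H_{m,n}$ is a compact perturbation of a positive definite one. Hence the spaces $E_{m,n}Y_n$ form a vector bundle $\mathcal E$ of finite rank over $M$. Define
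$$s:N_n\to\mathcal E,\qquad s(x)=\big(\pi(x),\,E_{\pi(x),n}P_np(x)\big).$$
Its second component is $E_mp+o(r)$. On $N_n^-$, \eqref{taylor} gives $\|E_mp\|^2\ge c/\Lambda$, so $s(N_n^-)$ misses the zero section. Let $\omega$ be the pullback under $s$ of the Thom class.

Let $\mathcal D$ and $\mathcal S$ be the disc and sphere bundles of radius $r/(2\Lambda)$ in $\mathcal E$, and put $j(m,v)=P_nm+v$. On $\mathcal D$ we have $p\circ j=H_mv+o(r)$, so $j(\mathcal D)\subset N_n$. On $\mathcal S$,
$$\Phi_*\circ j=\tfrac12\langle H_{m,n}v,v\rangle+o(r^2)\le-\frac{r^2}{16\Lambda^3}+o(r^2)<-c.$$
Thus $j$ maps $(\mathcal D,\mathcal S)$ to $(N_n,N_n^-)$. With $m_t=\pi\big((1-t)m+t\,j(m,v)\big)$, the formula
$$\Big(m_t,\ E_{m_t,n}P_n\big[(1-t)H_mv+t\,p(j(m,v))\big]\Big)$$
is a homotopy from the bundle automorphism $(m,v)\mapsto(m,H_{m,n}v)$ to $s\circ j$. Its second component is $H_{m,n}v+o(r)$, which does not vanish on $\mathcal S$. Therefore $j^*(\omega\cup\pi^*\alpha)$ is the image of $\alpha$ under the Thom isomorphism, and it is nonzero when $\alpha$ is.
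\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
Let $e_1,e_2,\dots$ be the standard basis of $\ell^2$. Take a smooth $\varphi:\R\to[0,1]$, supported in $]-1,1[$ and equal to $1$ on $[-\frac12,\frac12]$. Define a curve and, for each integer $k\ge0$, a function:
$$\gamma(s)=\sum_{j\ge1}\varphi(s-j)e_j,\qquad d_k(x)=\sup\{|x_j-\delta_{jk}|:\ j\ge1,\ j\ne k\pm1\}.$$
Here $\delta_{jk}$ is Kronecker's symbol. Note that $\gamma(s)=0$ for $s\le0$, and that at each point of the curve some $d_k$ vanishes. If $l\ge k+2$, the $l$-th coordinate shows that $d_k$ and $d_l$ cannot both be less than $\frac12$.

For $\eta>0$ there are functions $B_k^\eta:\ell^2\to[0,1]$ of class $\mathcal F$, with bounds independent of $k$, which equal $1$ where $d_k\le\eta$ and $0$ where $d_k\ge2\eta$. They are obtained from Lemma \ref{lsum}, by applying a cutoff to $\sum_{j\ne k\pm1}\beta(x_j-\delta_{jk})$, with $\beta=0$ on $[-\eta,\eta]$ and $\beta=1$ outside $]-2\eta,2\eta[$. For $\eta\le\frac15$, at most two of them are nonzero near any given point, and their indices are consecutive.

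Let $\theta:\R\to[0,1]$ be smooth, equal to $0$ on $]-\infty,\frac12]$ and to $1$ on $[1,\infty[$. Set
$$a=\theta\Big(\sum_kB_k^{1/10}\Big),\qquad b=\theta\Big(\sum_kB_k^{1/5}\Big),\qquad\tau=\frac{\sum_kkB_k^{1/5}}{\sum_kB_k^{1/5}},\qquad T=b\,\gamma(\tau-3+6a),$$
with $T=0$ where $\tau$ is undefined. The derivatives of $\tau$ are bounded on the support of $b$, and those of $\gamma$ are bounded. So $T\in\mathcal F$, and {\em(a)} is clear. To prove {\em(b)}, suppose that $\|x-T(x)\|_\infty<\frac1{10}$.

If $b(x)$ is $0$ or $1$, then $T(x)$ is on the curve, so $d_k(T(x))=0$ for some $k$. Hence $d_k(x)<\frac1{10}$, which gives $a=b=1$ and $\tau\ge k-1$. Then $T(x)=\gamma(\tau+3)$ has a coordinate equal to $1$ with index at least $k+2$. This contradicts $d_k(T(x))=0$.

If $0<b(x)<1$, then $d_k(x)>\frac15$ for all $k$. So $a=0$ and $T(x)=b\,\gamma(\tau-3)$. Choose $k$ with $d_k(x)<\frac25$; then $\tau-3\le k-2$. If $k\ge1$, we get $T_k(x)=0$ and $x_k>\frac35$, a contradiction. If $k=0$, then $T(x)=0$, so $d_0(x)<\frac1{10}$, again a contradiction.
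\end{proof}

\begin{proof}[Proof of Proposition \ref{p3}]
Let $d=\dim M\ge1$. A \emph{marked function} is a pair $(g,S)$, where $g\in C^\infty(M)$ and $S$ is a finite set of nondegenerate critical points of $g$; there may be other critical points. Its \emph{type} is $\sum_{m\in S}\lambda^{\mathrm{ind}(m)}\in\mathbb Z[\lambda]$.

Call $(g,S)$ and $(g',S')$ \emph{equivalent} if there is a smooth path from $g$ to $g'$ whose critical locus has a compact, relatively open subset with slices $S$ and $S'$ at the two ends. Paths can be made stationary near their ends and concatenated, so this is an equivalence relation. We need two moves.

\medbreak

{\em Marked functions of the same type are equivalent, provided that $d\ge2$ or $\#S\le2$.} After an isotopy of $M$ we may assume that $S=S'$, with matching indices. The nondegenerate quadratic forms of a given index form a connected open set. So we may add to $(1-t)g+tg'$ suitable cut-off quadratic forms, centered at the points of $S$ and vanishing for $t=0,1$, so that these points stay nondegenerate for all $t$. By the implicit function theorem, $[0,1]\times S$ is then open in the critical locus.

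\medbreak

{\em For $0\le i<d$, one can add $\lambda^i(1+\lambda)$ to the type without changing the equivalence class.} In a chart away from $S$, first deform $g$ until it equals $x_1^3+x_1+Q(x_2,\dots,x_d)$ on the unit ball, where $Q$ is a nondegenerate quadratic form of index $i$. Then use a path, supported in the chart, which equals $x_1^3+(1-2t)x_1+Q$ on that ball. Include in the marked subset the arc $\{3x_1^2=2t-1,\ x_2=\dots=x_d=0\}$.

\medbreak

Now let $g$ be a Morse function, with exactly two critical points if $d=1$, and mark all its critical points. Since $\chi(M)=0$, the type is $(1+\lambda)(P_1-P_2)$, where $P_1,P_2$ are polynomials of degree less than $d$ with nonnegative integer coefficients. For $d=1$ we take $P_1=1$ and $P_2=0$. The second move brings both $(g,S)$ and $(g,\emptyset)$ to the type $(1+\lambda)P_1$. By the first move, they are equivalent.

Precede the resulting path by $t\mapsto tg$, and reparametrize. Let $\Sigma_0$ consist of the whole critical locus of this initial part, together with the marked subset. Then $\Sigma_0$ and $\Sigma_1=\Sigma\setminus\Sigma_0$ have the required properties.
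\end{proof}

\end{document}
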